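# Listing the Orbits of a Permutation Group with Polynomial Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of permutations of $n$ positions acts on the strings of length $n$. We study the problem of listing one string from each orbit when the group is given by generators. Goldberg asked in 2001 whether this can be done with polynomial delay for every group. We show that it can, by a deterministic algorithm that uses only quasipolynomial space and also returns the stabilizer of each output. No polynomial time algorithm is known for deciding whether two strings lie in the same orbit. Our algorithm shares each such test among quasipolynomially many solutions.

## 1 Introduction

Catalogues of combinatorial objects are usually wanted up to symmetry. Necklaces are taken up to rotation, graphs up to renaming of the vertices, and Boolean functions up to changes of variables. Pólya theory puts these examples in one setting: a group $G$ permutes a set $\Omega$ of $n$ positions, and the objects are the orbits of $G$ on the strings in $[q]^\Omega$. The *orbit listing problem* asks for exactly one string from each orbit, given $q$ and generators of $G$.

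There may be exponentially many orbits, so the natural goal is *polynomial delay* [11]: a polynomial bound on the time before the first output, between two outputs, and after the last one. Goldberg obtained polynomial delay for unlabeled graphs [7], and her survey [8] leaves open whether it is possible for an arbitrary group.

The obstacle is the removal of duplicates. Deciding whether two strings are in the same orbit is the string isomorphism problem, which contains graph isomorphism. There are two classical ways to proceed. One can compute a canonical form for every candidate [14], which takes quasipolynomial time per solution with Babai's algorithm [2]. One can also keep tables of all the orbits found so far [17], which takes exponential space.

**Contributions.** We show that both costs can be avoided at once.

**Theorem 1.** *There is a deterministic algorithm which, given $q\ge2$ and generators of a permutation group $G$ of degree $n$, outputs exactly one string from each orbit of $G$ on $[q]^n$, together with generators of its stabilizer. Its delay is polynomial in $n$ and $\log q$, and its space is $2^{(\log n)^{O(1)}}(\log q)^{O(1)}$.*

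If exponential space is allowed, polynomial delay follows from a short analysis of Schmalz's table method, which we give in Section 3.1. The main work is to reduce the space. For this we arrange the solutions in large batches, each of which needs few canonical forms. We use three constructions:

- In an imprimitive group, a batch is obtained by complementing blocks.
- In most groups with few blocks, a batch is obtained by changing the string inside a small asymmetric window.
- The remaining difficult groups act on the edges of a few complete or complete bipartite graphs, and a batch is obtained by changing the edges at one vertex.

These constructions bound the time needed for the first $i$ outputs, for every $i$. The regularization theorem of Capelli and Strozecki [6] then gives a worst-case delay without an exponential buffer. We do not obtain polynomial space.

**Related work.** Orderly generation [16] outputs the lexicographic leader of each orbit, but computing leaders is NP-hard [3]. McKay's canonical augmentation [14] works with any canonical form. With the algorithm of Babai and Luks [3] it gives polynomial delay for groups with bounded nonabelian composition factors, and with [2] it gives quasipolynomial delay in general. Recent algorithms solve string isomorphism in time $n^{O(\log n)}$ [9] and graph isomorphism in time $n^{o(\log n)}$ [10]. These bounds are still superpolynomial.

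Ramon and Nijssen [15] list monotone classes of graphs with polynomial delay by storing earlier results, as in Section 3.1. Goldberg's algorithm for unlabeled graphs [7] uses polynomial space. Two of its ideas are used in Section 5.3: adding one vertex to a smaller graph, and letting many easy solutions pay for a few hard ones.

**Organization of the paper.** Section 2 gives the definitions and the results we quote. Section 3 analyzes the classical methods and reduces the problem to transitive groups and binary strings. Section 4 treats groups with many blocks, and Section 5 groups with few blocks. Section 6 shows that all groups are covered and proves Theorem 1.

## 2 Preliminaries

**Groups and orbits.** Let $G\le\mathrm{Sym}(\Omega)$ and $n=|\Omega|$. We identify binary strings with subsets of $\Omega$, and write $x+\alpha$ and $x-\alpha$ for adding and removing a point. The stabilizer of a set $x$ is $G_x$, and the pointwise stabilizer of a set $F$ is $G_{(F)}$. Logarithms are in base 2. We write $\mathrm{poly}$ for a polynomial in $n$ whose degree and coefficients are absolute constants.

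Groups are given by at most $n^2$ generators, to which any list can be reduced in polynomial time. Orders, membership, orbits of points, minimal blocks, pointwise stabilizers, induced actions and preimages under them are computable in polynomial time [19].

We use two standard facts. By *Burnside's lemma*, the number of orbits of an action is the average number of fixed points of a group element. The *homomorphism principle* [12] concerns an equivariant map $\pi:\mathcal X\to\mathcal Y$. To represent each orbit on $\mathcal X$ once, take one $y$ from each orbit on $\mathcal Y$, and then one $x$ from each orbit of $G_y$ on $\pi^{-1}(y)$. Moreover $G_x=(G_y)_x$.

A family of sets is *hereditary* if it is closed under subsets. It is *accessible* if it contains $\emptyset$ and every nonempty member $y$ has a point $\alpha$ such that $y-\alpha$ is a member. For a $G$-invariant family, $f_k$ denotes the number of orbits of members of size at most $k$, and $f_{-1}=1$. An accessible family satisfies
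$$f_k\le(n+1)f_{k-1}.\tag{1}$$

**Listings and delay.** A *listing* of $G$ is a deterministic process that outputs one subset $x$ from each orbit, with generators of $G_x$. A process with $N$ outputs has *rate* $a$ and *debt* $X$ if its $i$th output occurs within $a(i+X)$ steps and it stops within $a(N+X)$ steps. When $X=0$, we say that it has *amortized delay* $a$.

We work on a random access machine. A recursive listing has its own memory and is suspended after each output. Merging these memories costs one global polynomial factor, which we ignore.

**Theorem 2** (Capelli and Strozecki [6]). *Suppose that a deterministic process has amortized delay $a$ and at most $2^m$ outputs, where $a$ and $m$ are known. By interleaving $m+1$ simulations of it, one can produce the same outputs, possibly in another order, with a worst-case delay of $O(am)$ simulated steps.*

**Canonical forms.** We use Babai's algorithms as a black box.

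**Theorem 3** (Babai [1, 2]). *There is a constant $c_0$ and a deterministic algorithm which, given $G$ and $x\subseteq\Omega$, computes in time $2^{O((\log n)^{c_0})}$ generators of $G_x$, a set $\mathrm{can}_G(x)$, and an element of $G$ mapping $x$ to $\mathrm{can}_G(x)$. For fixed generators of $G$, the set $\mathrm{can}_G(x)$ depends only on the orbit of $x$.*

Fix an integer $c\ge\max(3,c_0+1)$ and put
$$L=\lceil\log n\rceil^c.$$
Whenever $L$ is used, we assume that $n$ exceeds a large absolute constant. Then polynomially many calls to Theorem 3 take time at most $2^L$.

**Primitive groups.** The following theorem refines a result of Cameron [5] and relies on the classification of finite simple groups.

**Theorem 4** (Maróti [13]). *Let $P$ be a primitive group on a set $B$ of size $b>24$, not containing $\mathrm{Alt}(B)$. Then $|P|<50\,b^{\sqrt b}$. Moreover, either $|P|<b^{1+\log b}$, or there are $t,k,r$ with $1\le k\le t/2$ and $kr\ge2$ such that*
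$$\mathrm{Alt}(t)^r\le P\le\mathrm{Sym}(t)\wr\mathrm{Sym}(r),$$
*where $B$ consists of the subsets of $[r]\times[t]$ that meet each part $\{i\}\times[t]$ in $k$ elements.*

In the second case we say that $P$ has *type* $(t,k,r)$. Then $rt\le t^r\le b$ and $kr\le\log b$.

## 3 Classical Methods

In this section, we bound the cost of the two classical methods. The algorithms are known, but we need estimates that hold at every moment of the enumeration.

### 3.1 The Ladder

The following is a form of Schmalz's ladder algorithm [17]. It does not use Theorems 3 and 4.

**Theorem 5.** *Let $\mathcal F$ be a nonempty $G$-invariant hereditary family with a polynomial time membership test. Its orbits can be listed with their stabilizers, by nondecreasing size, so that the sets of size at most $k$ are completed in time $f_{k-1}\cdot\mathrm{poly}$. In particular, the amortized delay is polynomial.*

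*Proof.* For each $k$ we store a set $T_k$ of representatives of size $k$ with their stabilizers, starting from $T_0=\{\emptyset\}$. For each $x\in T_{k-1}$ and $\omega\notin x$ with $x+\omega\in\mathcal F$, we also store an element $\tau(x,\omega)\in G$ mapping $x+\omega$ into $T_k$. All tables are tries.

The tables up to size $j$ let us map any member $y$ of size $j$ into $T_j$ in polynomial time. Choose $\omega\in y$, find recursively $g$ with $g(y-\omega)=x\in T_{j-1}$, and return $\tau(x,g\omega)g$.

To build the tables of size $k$, consider each member $y=x+\omega$ with $x\in T_{k-1}$. For every $\alpha\in y$, compute $g_\alpha\in G$ such that $x_\alpha=g_\alpha(y-\alpha)$ is in $T_{k-1}$ and $g_\alpha\alpha$ is the least point of its $G_{x_\alpha}$-orbit. The pair $(x_\alpha,g_\alpha\alpha)$ depends only on the orbit of $(y,\alpha)$, and determines that orbit.

Choose $\beta\in y$ whose pair is lexicographically least. Then $g_\beta y$ depends only on the orbit of $y$. Insert it in $T_k$ if it is new, and set $\tau(x,\omega)=g_\beta$.

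The stabilizer of $\beta$ in $G_y$ is a conjugate of a point stabilizer in $G_{x_\beta}$. Together with the elements $g_\alpha^{-1}g_\beta$, for the points $\alpha$ having the same pair as $\beta$, it generates $G_y$. Conjugating by $g_\beta$ gives the stabilizer to be stored. Thus each of the at most $n|T_{k-1}|$ sets $y$ takes polynomial time. ∎

With Theorem 2, this already gives polynomial delay for binary strings, in exponential space. We will use the ladder only to produce the first few solutions.

**Lemma 1.** *A listing with rate $a$ and known debt $X\ge1$ can be turned into a listing with amortized delay $2a+\mathrm{poly}$, using additional space $X\cdot\mathrm{poly}$.*

*Proof.* Run the ladder on all subsets until it finishes, or completes a size $k$ with $f_k\ge X$. By (1), this takes space $X\cdot\mathrm{poly}$. If it has not finished, run the given listing and discard its sets of size at most $k$. At the $i$th output overall, with $i>f_k$, the given listing has produced at most $i$ sets. It has therefore used at most $a(i+X)\le2ai$ steps. The stopping time is bounded in the same way. ∎

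### 3.2 Canonical Augmentation

**Lemma 2** (after McKay [14]). *Let $\mathcal F$ be a $G$-invariant accessible family with a polynomial time membership test. Its orbits can be listed with their stabilizers, by nondecreasing size and in space $2^L$, so that the sets of size at most $k$ are completed in time $2^Lf_{k-1}$.*

*Proof.* For a nonempty member $y$, take $g$ with $gy=\mathrm{can}_G(y)$, and let $\omega$ be the least point of $gy$ with $gy-\omega\in\mathcal F$. Let $m(y)$ be the $G_y$-orbit of $g^{-1}\omega$. Then $m(g'y)=g'm(y)$ for all $g'\in G$. Hence the orbits of nonempty members correspond bijectively to the orbits of pairs $(y,\omega)$ with $\omega\in m(y)$.

Define a tree with root $\emptyset$. The children of $x$ are the members $x+\omega$ such that $\omega\notin x$ is least in its $G_x$-orbit and $\omega\in m(x+\omega)$. By induction on the size and the correspondence above, the tree contains each orbit exactly once.

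For $j=0,1,\dots,n$, traverse the tree depth first down to depth $j$ and output the nodes at that depth. The traversals with $j\le k$ make $f_{k-1}\cdot\mathrm{poly}$ calls to Theorem 3. ∎

### 3.3 Reduction to Transitive Groups

**Lemma 3.** *Let $C,\gamma\ge1$. Suppose that every transitive group of degree $m\le n$ has a listing with amortized delay $Cm^\gamma$. Then the orbits of any group of degree $n$ on $[q]^\Omega$ can be listed, with stabilizers, with amortized delay*
$$\lceil\log q\rceil\,Cn^\gamma+(n\log q)^{O(1)}.$$
*The transitive listings that it keeps active at any time have total degree at most $n\lceil\log q\rceil$.*

*Proof.* We traverse a tree depth first. A node consists of a group $H$ and an $H$-invariant assignment of an interval of letters to each position. At the root, $H=G$ and all intervals are $[q]$. A node whose intervals are singletons is a leaf, and is output.

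At any other node, choose an $H$-orbit $\Delta$ whose common interval is not a singleton, and run a listing of the group induced on $\Delta$. Each output $z\subseteq\Delta$ defines a child. The positions of $z$ receive the lower half of the interval, those of $\Delta\setminus z$ receive the upper half, and the group becomes $H_z$. Correctness follows from the homomorphism principle.

Along a branch, each position belongs to at most $\lceil\log q\rceil$ of the sets $\Delta$. Charge the amortized cost $C|\Delta|^\gamma$ of each child, and its polynomial bookkeeping, to its first leaf. When the $i$th leaf is output, all work so far has been charged to the first $i$ leaves. The bound follows from $\sum|\Delta|^\gamma\le\lceil\log q\rceil n^\gamma$. ∎

In Sections 4 and 5, $G$ is transitive, and $a(m)$ bounds the amortized delay of the recursive listings of arbitrary groups of degree at most $m<n$. Each algorithm there has at most one recursive listing active at a time. Space bounds exclude that listing.

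## 4 Complementing Blocks

In this section, $G$ preserves a partition of $\Omega$ into $u$ blocks of size $b\ge2$. The idea is to use canonical forms only for sets that fill at most half of every block, and to obtain all other sets by complementation.

The *weight* of a block $B$ in a set $y$ is $|y\cap B|$. Call $y$ *light* if all weights are at most $b/2$, and let $U(y)$ be the set of blocks of weight less than $b/2$. Every subset of $\Omega$ arises in exactly one way from a light set $y$ by complementing the blocks of some $S\subseteq U(y)$. This correspondence is equivariant, so the following algorithm is a listing of $G$.

> **Algorithm 1.** List the light sets $y$ by Lemma 2, and *expand* each of them:
>
> 1. List recursively the subsets $S\subseteq U(y)$ under the group induced by $G_y$.
> 2. For each $S$, output $y$ with the blocks of $S$ complemented, and the group $(G_y)_S$.

### 4.1 Small Blocks

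Let $\ell_k$ be the number of orbits of light sets of size at most $k$, and let $\Phi_k$ be the total number of solutions obtained by expanding them. A single expansion may be small, but expansions are large on average as soon as $\ell_k$ is large.

**Lemma 4.** *For every $k\ge0$, we have $\ell_k\le2^{3Lb}+2^{-L}\Phi_k$.*

*Proof.* Let $\mathcal L_g$ be the family of light sets of size at most $k$ fixed by $g$. For $y\in\mathcal L_g$, let $c_g(y)$ be the number of cycles of $g$ on $U(y)$. By Burnside's lemma,
$$\ell_k=\frac1{|G|}\sum_g|\mathcal L_g|,\qquad \Phi_k=\frac1{|G|}\sum_g\sum_{y\in\mathcal L_g}2^{c_g(y)}.$$
A set fixed by $g$ is determined by its intersection with one block from each cycle of blocks. So if $g$ has fewer than $3L$ cycles on the blocks, then $|\mathcal L_g|\le2^{3Lb}$.

Suppose now that $g$ has at least $3L$ such cycles, and choose $y\in\mathcal L_g$ uniformly. Consider a cycle of length $s$, with union $Z$, and a block $B$ in it. Given $y\setminus Z$, the set $y\cap B$ is uniform among the $g^s$-invariant subsets of $B$ of size at most
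$$\theta=\min\left(\frac b2,\ \frac{k-|y\setminus Z|}{s}\right).$$
If $\theta<b/2$, then $B\in U(y)$. Assume $\theta=b/2$. At most half of all $g^s$-invariant subsets of $B$ have size $b/2$, because toggling one fixed cycle of $g^s$ changes the size. By complementation, half of the others are smaller than $b/2$. Hence $B\in U(y)$ with probability at least $1/3$.

The expectation of $c_g(y)$ is therefore at least $L$. By convexity, $\sum_y2^{c_g(y)}\ge2^L|\mathcal L_g|$. Averaging over $g$ proves the lemma. ∎

**Corollary 1.** *Algorithm 1 has rate $a(u)+\mathrm{poly}$, debt $2^{4Lb}$ and quasipolynomial space.*

*Proof.* While it treats the light sets of size $k$, the algorithm has already output $\Phi_{k-1}$ solutions, where $\Phi_{-1}=0$. The time spent in Lemma 2 is at most $2^L\ell_{k-1}\le2^{4Lb}+\Phi_{k-1}$. Expansions cost $a(u)+\mathrm{poly}$ per output. ∎

### 4.2 Large Blocks

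The debt $2^{4Lb}$ is quasipolynomial only when the blocks are small. For large blocks, we pay it with a first pass over light sets whose expansions are all large.

**Lemma 5.** *If $b\ge10L$, $u\ge10L$ and $|G|\le2^{n/2}$, then $G$ has a listing with rate $a(u)+\mathrm{poly}$ and quasipolynomial debt and space.*

*Proof.* Call a light set $y$ *varied* if $U(y)$ contains $L$ blocks of pairwise distinct weights. Then $G_y$ has at least $L$ orbits on $U(y)$, so expanding $y$ gives at least $2^L$ solutions.

Let $\mathcal F$ consist of the varied sets and the light sets of size at most $L^2$. To see that $\mathcal F$ is accessible, take a varied $y$ with $|y|>L^2$ and fix $L$ witness blocks. If $y$ has a point outside them, remove it. Otherwise the witness weights are not $0,\dots,L-1$. So some witness has a weight $w\ge1$ such that no witness has weight $w-1$, and we remove a point from that block. In both cases the set remains varied.

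The first pass applies Lemma 2 to $\mathcal F$ and expands the varied sets. At any moment, the time spent in Lemma 2 is at most $2^L(n+1)^{L^2}$ plus the number of outputs. This pass outputs, among others, the orbit of every set in which $L$ given blocks have weights $0,\dots,L-1$. Since $n\ge10Lb$, its number of outputs is at least
$$2^{n-Lb}/|G|\ge2^{n/2-Lb}\ge2^{4Lb}.$$

The second pass is Algorithm 1, except that varied sets are not expanded. While it treats size $k$, it has spent time at most $2^{4Lb}+\Phi_{k-1}$ in Lemma 2. Each of these two terms is at most the number of solutions already output by the two passes. ∎

## 5 Groups with Few Blocks

Complementation gives little when there are few blocks. In this section, we instead go through the orbits of a subgroup $H$ and select one of them inside each orbit of $G$.

### 5.1 Listing Through a Window

Put $h=7L\lceil\log n\rceil$.

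**Definition 1.** A *window* is a pair $(A,W)$ of disjoint subsets of $\Omega$ such that, with $F=A\cup W$ and $H=G_{(F)}$:

1. $|F|\le217h^2$ and $1<[G:H]\le2^h$;
2. $|gA\setminus F|\ge4h$ and $|gW\setminus F|\ge4h$ for all $g\in G\setminus H$.

Once a set is fixed outside $F$, we need to find its selected completions without trying them all. We use the trimmed zeta transform of Björklund, Husfeldt, Kaski and Koivisto [4].

**Lemma 6.** *Let $\mathcal D$ be a hereditary family of subsets of $W$. Suppose that we are given tries storing the nonzero values of integer functions $c_0,\dots,c_{|W|}$, of polynomial bit length, such that*
$$v\in\mathcal D\iff\sum_{v'\subseteq v}c_{|v|}(v')=0.$$
*Then $\mathcal D$ can be enumerated with polynomial rate and debt $1$.*

*Proof.* Write $W=\{w_1,\dots,w_d\}$. Let $S_{j,i}(v)$ be the sum of $c_j(v')$ over the sets $v'\subseteq v$ with $v\setminus v'\subseteq\{w_1,\dots,w_i\}$. Then $S_{j,0}=c_j$ and
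$$S_{j,i}(v)=S_{j,i-1}(v)+[w_i\in v]\,S_{j,i-1}(v-w_i).$$
We proceed by increasing size and store these sums for every member found. The candidates are $\emptyset$ and the one-point extensions of members. A candidate $v$ is rejected if some $v-w_i$ with $w_i\in v$ is not a member. Otherwise the recurrence gives all its sums in polynomial time, and we test whether $S_{|v|,d}(v)=0$. ∎

**Theorem 6.** *If $G$ has a window, then it has a listing with polynomial rate and quasipolynomial debt and space.*

*Proof.* We find a window by exhaustive search and compute representatives of the cosets $gH$. This takes quasipolynomial time, which is counted in the debt.

**The selection rule.** For $x\subseteq\Omega$ and $g\in G$, let
$$\kappa(x,g)=\bigl(|x\cap gF|,\ |x\cap gW|,\ ([g\alpha\in x])_{\alpha\in A}\bigr),$$
and order these keys lexicographically. The key depends on $g$ only through $gH$, and $\kappa(x,g)=\kappa(g^{-1}x,1)$.

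Call $x$ *maximal* if $\kappa(x,1)\ge\kappa(x,g)$ for all $g$. Call it *selected* if it is maximal and minimizes $\mathrm{can}_H$ among the maximal sets of its $G$-orbit. Each $G$-orbit contains exactly one $H$-orbit of selected sets. A direct test for being selected, including the computation of $G_x$, takes time at most $2^{h+L}\le2^{2h}$.

We list the $H$-orbits of sets $y\subseteq\Omega\setminus F$ by Lemma 2. Since $H$ fixes $F$ pointwise, the sets $x=y\cup p\cup z$ with $p\subseteq A$ and $z\subseteq W$ represent each $H$-orbit exactly once. For each $y$ and each $p$, we output the selected ones as follows.

**Ambiguous patterns.** Call $p$ *ambiguous* for $y$ if there is $g\notin H$ such that
$$\alpha\in p\iff g\alpha\in y\qquad\text{for all }\alpha\in A\text{ with }g\alpha\notin F.$$
Each coset prescribes at least $4h$ bits of $p$, so at most $2^{|A|-3h}$ patterns are ambiguous. For these, we test every $z$ directly. This takes time at most $2^{|F|-h}$ for each $y$.

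**Other patterns.** If $p$ is not ambiguous, then $\kappa(x,g)\ne\kappa(x,1)$ for every $z$ and every $g\notin H$. Hence $x$ is selected if and only if it is maximal, and $G_x=H_y$.

We claim that if $x$ is maximal and $\omega\in W\setminus z$, then $x+\omega$ is maximal. Adding $\omega$ increases the first two entries of $\kappa(x,1)$ by one and leaves the third unchanged. For any $g$, there are three cases:

- If $\omega\notin gF$, then $\kappa(x,g)$ does not change.
- If $\omega\in gW$, then $\kappa(x,g)$ changes in the same way as $\kappa(x,1)$.
- If $\omega\in gA$, then the first entry of $\kappa(x,g)$ increases by one and the second does not change. The comparison becomes strict on the first two entries.

This proves the claim. Thus the complements $v=W\setminus z$ of the sets $z$ to be output form a hereditary family $\mathcal D$.

For a coset representative $g\notin H$ and $0\le j\le|W|$, let $\chi_{g,j}(v)\in\{0,1\}$ indicate whether
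$$\kappa\bigl(y\cup p\cup(W\setminus v),\,g\bigr)>\bigl(|p|+|W|-j,\ |W|-j,\ ([\alpha\in p])_{\alpha\in A}\bigr).$$
Then $v\in\mathcal D$ if and only if $\sum_g\chi_{g,|v|}(v)=0$.

The function $\chi_{g,j}$ depends only on $v\cap gF$. The window condition for $g^{-1}$ gives $|W\cap gF|\le|W|-4h$. Möbius inversion on the subsets of $W\cap gF$ therefore computes, in time $2^{|W|-4h}\cdot\mathrm{poly}$, coefficients with $\chi_{g,j}(v)=\sum_{v'\subseteq v}c_{g,j}(v')$. We apply Lemma 6 with $c_j=\sum_gc_{g,j}$.

Building these tables costs $2^{|W|-3h}\cdot\mathrm{poly}$ for each $p$. Since $|W|\ge4h$, this bound also covers the test for ambiguity.

**Bounding the time.** Apart from polynomial amortized time per output, each $y$ causes an overhead of at most $2^{|F|-h}\cdot\mathrm{poly}$, including its share of Lemma 2. Let $f_k$ be the number of listed sets $y$ of size at most $k$.

A maximal set minimizes $|x\setminus F|$ in its $G$-orbit. So when size $k\ge1$ is reached, we have output every $G$-orbit containing a set with $|x\setminus F|<k$. These sets form $f_{k-1}2^{|F|}$ orbits of $H$, and hence meet at least $f_{k-1}2^{|F|-h}$ orbits of $G$. By (1), the whole overhead up to size $k$ is polynomial per solution already output.

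The overhead for $y=\emptyset$ is counted in the debt. The space is $2^{O(h^2)}$. ∎

### 5.2 Existence of Windows

**Lemma 7.** *If some set $F_0$ of at least $217h^2$ points satisfies $[G:G_{(F_0)}]\le2^h$, then $G$ has a window.*

*Proof.* Passing to a subset, assume $|F_0|=217h^2$. While some element of $G$ moves between $1$ and $216h$ points of the current set, delete these points. Each deletion strictly enlarges the pointwise stabilizer, so there are at most $h$ deletions.

We end with a nonempty set $F_1$. Let $H=G_{(F_1)}$, which is proper because $G$ is transitive. Every $g\notin H$ moves more than $216h$ points of $F_1$. A pair $\{\alpha,g\alpha\}$ meets at most two other pairs of this form. So we can choose $72h$ moved points $\alpha\in F_1$ whose pairs are disjoint.

Put each point of $F_1$ independently in $A$, in $W$, or in neither, with probability $1/3$ each, and let $F=A\cup W$. For the chosen points, the events "$\alpha\in A$ and $g\alpha\notin F$" are independent and have probability at least $1/9$. The expected number that occur is at least $8h$. By Chernoff's bound, fewer than $4h$ occur with probability at most $e^{-h}$. The same holds for $W$.

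The conditions depend only on the coset $gH$, and $2\cdot2^he^{-h}<1$. So some choice satisfies them for all $g\notin H$. For this choice $G_{(F)}=H$, and $(A,W)$ is a window. ∎

Some groups need another treatment. Call $G$ *graph-like* if the following hold:

- $\Omega$ is the edge set of a graph $\Gamma$ that is a disjoint union of fewer than $10L$ copies of $K_t$, or of $K_{t,t}$.
- $G$ acts by automorphisms of $\Gamma$, transitively on the vertices.
- The stabilizer of a vertex induces at least the alternating group on the edges at that vertex.

**Lemma 8.** *Suppose that $G$ has a system of $u<10L$ blocks, where $u=1$ is allowed. Suppose that the group $P$ induced on a block $B$ by its stabilizer is primitive and does not contain $\mathrm{Alt}(B)$. Then $G$ has a window, or $G$ is graph-like and $\Gamma$ can be found in polynomial time.*

*Proof.* We have $|B|>n/(10L)\ge217h^2$, and $[G:G_{(F_0)}]=u\,[P:P_{(F_0)}]$ for every nonempty $F_0\subseteq B$. We apply Theorem 4.

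Suppose that $|P|<n^{1+\log n}$, or that $P$ has type $(t,k,r)$ with $t<6L$. In the latter case $|P|\le(t!)^rr!\le n^{6L+\log n}$. In both cases $u|P|\le2^h$, and Lemma 7 applies with $F_0=B$.

Suppose that $t\ge6L$ and $kr\ge3$. Take $\omega\in B$, viewed as a subset of $[r]\times[t]$, and three of its elements $\alpha_1,\alpha_2,\alpha_3$. Since $t-k\ge3L$, there are disjoint sets $S_1,S_2,S_3$ of size $L$, avoiding $\omega$, with $S_i$ in the same part as $\alpha_i$. Replacing each $\alpha_i$ by an arbitrary element of $S_i$ gives a set $F_0$ of $L^3$ points of $B$. We have $L^3\ge217h^2$ because $c\ge3$ and $n$ is large. Fixing all elements of $\omega\cup S_1\cup S_2\cup S_3$ fixes $F_0$ pointwise. Hence $[G:G_{(F_0)}]\le u\,n^{3L+\log n}\le2^h$, and Lemma 7 applies.

Finally, suppose that $t\ge6L$ and $kr=2$. Then $B$ is the edge set of $K_t$ or of $K_{t,t}$. In the second case $P$ exchanges the two sides, since it is primitive. Transporting this graph to the other blocks shows that $G$ is graph-like.

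In this last case, the ordered pairs of distinct edges sharing a vertex form a single orbit of $G$. The vertices of $\Gamma$ correspond to the maximal cliques of size greater than three in this line graph. So we find $\Gamma$ in polynomial time by trying each orbit of $G$ on pairs. ∎

### 5.3 Graph-Like Groups

**Theorem 7.** *A graph-like group, given with $\Gamma$, has a listing with rate $O(n^2)\,a(\lfloor2\sqrt n\rfloor)+\mathrm{poly}$ and quasipolynomial debt and space.*

Let $V$ be the vertex set of $\Gamma$. We have $n^{1/3}\le t\le2\sqrt n$ and $|V|\le\min(n,20Lt)$. We view $x\subseteq\Omega$ as a graph on $V$, and write $x-v$ for this graph with the vertex $v$ deleted.

Call $v$ *rich* in $x$ if its neighbors in $\Gamma$ have at least $4L$ distinct degrees in $x-v$. Define the lexicographically ordered key
$$\kappa(x,v)=\bigl([v\text{ is rich in }x],\ \deg_x(v),\ \text{the sorted degree sequence of }x-v\bigr).$$

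Fix a vertex $v_0$, let $H=G_{v_0}$, and let $W$ be the set of edges at $v_0$. Each $G$-orbit splits into at most $n$ orbits of $H$. Write $x=y\cup z$ with $y\subseteq\Omega\setminus W$ and $z\subseteq W$. Whether $v_0$ is rich depends only on $y$, and we call $y$ *rich* or *poor* accordingly. Let $\varphi(y)$ be the number of $H_y$-orbits of sets $z$. Call $x$ *tied* if $\kappa(x,v)=\kappa(x,v_0)$ for some $v\ne v_0$.

We first show that ties and poor sets are rare.

**Lemma 9.** *If $y$ is rich, then $\varphi(y)\ge2^{4L}$, and $y\cup z$ is tied for at most $2^{-L}\varphi(y)$ orbits of sets $z$.*

*Proof.* Identify $W$ with the neighbors of $v_0$ in $\Gamma$. The group $H_y$ preserves degrees in $y$, so it has at least $4L$ orbits on $W$. This gives the first bound.

For the second, Burnside's lemma shows that it suffices to fix $g\in H_y$ and prove that a uniform $g$-invariant $z$ gives a tie with probability at most $2^{-L}$.

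Fix $v\ne v_0$ and an integer $e$. Consider the event that $\kappa(x,v)=\kappa(x,v_0)$ and that $v_0$ has degree $e$ in $x-v$. The graph $x-v_0$ does not depend on $z$. So this event prescribes the multiset of degrees in $x-v$ of the vertices $w\notin\{v,v_0\}$. Such a vertex has degree $\delta(w)+[w\in z]$, where $\delta(w)$ is its degree in $y-v$.

Degrees in $y$ are constant on the cycles of $g$. Since $y$ is rich, there are $2L-1$ cycles $Z_i\subseteq W$ avoiding $v$ whose degrees $d_i$ in $y$ differ pairwise by at least two. On $Z_i$, the function $\delta$ takes values in $\{d_i-1,d_i\}$, so distinct cycles $Z_i$ share no value of $\delta$.

Fix $z$ outside these cycles, and choose a value $\delta_i$ taken on $Z_i$. The number of vertices $w\notin\{v,v_0\}$ of degree greater than $\delta_i$ in $x-v$ is
$$|\{w:\delta(w)>\delta_i\}|+|\{w\in z:\delta(w)=\delta_i\}|.$$
This is a constant plus a positive multiple of $[Z_i\subseteq z]$. Hence the event determines $2L-1$ independent fair bits. Summing over $v$ and $e$ bounds the probability of a tie by $n^22^{1-2L}\le2^{-L}$. ∎

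**Lemma 10.** *Let $M$ be the number of $H$-orbits on subsets of $\Omega$. The sum of $\varphi(y)$ over representatives of the poor sets $y$ is at most $2^{-L}M$.*

*Proof.* By Burnside's lemma, this sum is the average over $g\in H$ of the number of $g$-invariant sets $x$ in which $v_0$ is not rich. Every $g\in H$ preserves the component $\Gamma_0$ of $v_0$.

Suppose that $g$ moves more than $t/4$ vertices of $\Gamma_0$. Each moved vertex lies on at least $t-2$ moved edges, so $g$ moves at least $t(t-2)/8$ edges. It therefore fixes at most $2^{n-t(t-2)/16}$ sets. On the other hand,
$$M\ge2^n/|V|!\ge2^{n-20Lt\log n}.$$
Since $t\ge n^{1/3}$, these elements contribute at most $2^{-L-1}M$.

For any other $g$, put $m=\lfloor t/4\rfloor$. There are disjoint sets $R,S$ of $m$ fixed vertices, avoiding $v_0$, such that every vertex of $R$ is adjacent in $\Gamma$ to $v_0$ and to all of $S$. In a uniform $g$-invariant $x$, the edges between $R$ and $S$ are independent fair bits.

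Condition on all other edges. The degrees in $x-v_0$ of the vertices of $R$ are then independent shifted binomial variables, each taking any given value with probability at most $m^{-1/2}$. If they take fewer than $4L$ values, then at least $m-4L$ of them repeat one of fewer than $4L$ earlier values. This has probability at most
$$2^m\bigl(4L/\sqrt m\bigr)^{m-4L}\le2^{-L-1}.$$
So these elements also contribute at most $2^{-L-1}M$. ∎

**Lemma 11.** *A rich set $y$ with $|y|>32L^2$ has an edge whose removal leaves it rich.*

*Proof.* Fix $4L$ witness vertices with distinct degrees. If an edge of $y$ avoids them, remove it. Otherwise their degrees sum to more than $32L^2$, so one of them exceeds $8L$. Descending through consecutive witness degrees, we reach a witness of degree $d>4L$ such that no witness has degree $d-1$. It has an edge to a vertex that is not a witness, and we remove that edge. ∎

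*Proof of Theorem 7.* Call $x$ *selected* if $v_0$ has a maximum key in $x$, and $x$ minimizes $\mathrm{can}_H$ among the sets of its $G$-orbit with this property. Each $G$-orbit contains exactly one $H$-orbit of selected sets. If $x$ is not tied, we decide in polynomial time whether it is selected, and $G_x=(H_y)_z$. For any $x$, the decision and the computation of $G_x$ take time at most $2^L$.

To *expand* $y$, we list recursively the $H_y$-orbits of sets $z\subseteq W$ and output the selected sets $y\cup z$. The recursive call has degree at most $t$. We expand one $y$ from each $H$-orbit, in two passes.

**Rich sets.** Let $k_0=32L^2$. By Lemma 11, the rich sets together with the subsets of $\Omega\setminus W$ of size at most $k_0$ form an accessible family. We apply Lemma 2 to it, with the group $H$, and expand the rich sets.

Let $\Psi_k$ be the sum of $\varphi(y)$ over the rich representatives of size at most $k$. By Lemma 9, the time needed to complete size $k$ is at most
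$$2^L(n+1)^{k_0}+\bigl(a(t)+\mathrm{poly}\bigr)\Psi_k.$$
The group $H$ has $|W|+1$ orbits on subsets of $W$, so $\Psi_{k_0}\le(n+1)^{k_0+1}$. Thus the sizes up to $k_0$ are covered by a quasipolynomial debt.

For $k>k_0$, Lemma 11 gives $\Psi_k\le(n+1)\Psi_{k-1}$. If an orbit contains $y\cup z$ with $y$ rich, the first two entries of the key ensure that its selected sets $y'\cup z'$ have $y'$ rich and $|y'|\le|y|$. So at least $\Psi_{k-1}/n$ solutions have been output when size $k$ is reached. This gives the announced rate.

**Poor sets.** By Lemma 10, the first pass outputs at least $M/(2n)$ solutions. The second pass applies Lemma 2 to all subsets of $\Omega\setminus W$ and expands the poor ones. By Lemmas 9 and 10, it meets at most $(2^{-4L}+2^{-L})M$ sets $y$ and tests at most $2^{-L}M$ sets $x$. Its whole running time is at most $(a(t)+\mathrm{poly})M$, which is within the announced rate. ∎

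## 6 Arbitrary Groups

It remains to show that the previous sections cover all transitive groups, apart from one easy case. Let $G$ be transitive, and let $B$ be a block of minimum size $b\ge2$, with $B=\Omega$ if $G$ is primitive. Let $B_1,\dots,B_u$ be its images. The group $P$ induced on $B$ by its stabilizer is primitive.

**Lemma 12.** *One of the following holds:*

1. *$b<10L$;*
2. *$b\ge10L$ and $G$ contains $\prod_i\mathrm{Alt}(B_i)$;*
3. *$b\ge10L$, $u\ge10L$ and $|G|\le2^{n/2}$;*
4. *$u<10L$ and $P$ does not contain $\mathrm{Alt}(B)$.*

*Proof.* Assume $b\ge10L$. If $P$ does not contain $\mathrm{Alt}(B)$, then $|P|\le2^{b/4}$ by Theorem 4. Hence $|G|\le|P|^uu!\le2^{n/4+u\log n}\le2^{n/2}$, and case 3 or case 4 holds.

Suppose that $P\ge\mathrm{Alt}(B)$. Let $D=G\cap\prod_i\mathrm{Alt}(B_i)$, a normal subgroup of $G$. Its index in the kernel of the action on the blocks divides $2^u$, so $|G|\le2^uu!\,|D|$. The group induced by $D$ on $B$ is normal in $P$, so it is trivial or equal to $\mathrm{Alt}(B)$.

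If it is trivial, then $D=1$ and the kernel is a 2-group. As $P$ has no nontrivial normal 2-subgroup, the kernel is trivial. Then $b!/2\le(u-1)!$, so $u\ge b$.

Otherwise $D$ is a subdirect product of nonabelian simple groups. By Scott's lemma [18], such a group is a direct product of diagonal subgroups, one for each class of a partition of the factors. The group $G$ permutes these classes transitively, so they have a common size $s$. If $s=1$, case 2 holds.

Let $s\ge2$. Since $b>6$, every isomorphism $\mathrm{Alt}(B_i)\to\mathrm{Alt}(B_j)$ is induced by a bijection $B_i\to B_j$. Hence having the same stabilizer in $D$ is a $G$-invariant equivalence relation on $\Omega$ with classes of size $s$. The minimality of $b$ gives $u\ge s\ge b$, and $|D|\le(b!)^{u/s}\le b^u$.

Thus, outside case 2, we have $u\ge b\ge10L$ and $|G|\le(2n)^u\le2^{n/2}$, which is case 3. ∎

*Proof of Theorem 1.* We prove by induction on $n$ that every transitive group of degree $n$ has a listing with amortized delay $Cn^\gamma$, for suitable constants $C$ and $\gamma$. Degrees below a large constant are handled by Theorem 5. By Lemma 3, the induction hypothesis allows us to take $a(m)=Cm^\gamma+m^{O(1)}$ for $m<n$.

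**The four cases.** We find in polynomial time a case of Lemma 12 that holds. In case 1 we use Corollary 1, whose debt is at most $2^{40L^2}$. In case 3 we use Lemma 5. In case 4 we look for $\Gamma$ as in Lemma 8. We use Theorem 7 if we find it, and Theorem 6 otherwise.

In case 2, let $D=\prod_i\mathrm{Alt}(B_i)$. Two sets with the same block weights lie in the same $D$-orbit. So it suffices to list the orbits of $G$ on weight vectors in $\{0,\dots,b\}^u$, and to choose one set $x$ for each. To generate $G_x$, multiply each generator of the stabilizer of the weight vector by an element of $D$ so that it fixes $x$, and add generators of $D_x$. By Lemma 3, the amortized delay is at most
$$\lceil\log(b+1)\rceil\,Cu^\gamma+\mathrm{poly}\le2C(n/2)^\gamma+\mathrm{poly}.$$

**Bounding the delay.** All debts are bounded by one fixed quasipolynomial function of $n$, and Lemma 1 removes them. In every case, the resulting amortized delay is at most
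$$4C(n/2)^\gamma+O(n^2)\,C(2\sqrt n)^\gamma+\mathrm{poly}.$$
The hidden constants and the last polynomial do not depend on $C$ or $\gamma$. Choose $\gamma\ge6$ larger than the degree of that polynomial. The expression is then at most $Cn^\gamma$ for every $C\ge1$ and every $n$ above an absolute constant. Choosing $C$ large enough for the remaining degrees completes the induction.

**Space complexity.** Outside its recursive calls, a transitive listing of degree $n$ uses space at most $R(n)$, for a nondecreasing quasipolynomial function $R$. The transitive listings that it directly keeps active have total degree at most $n/2$. In case 2, this is because $u\lceil\log(b+1)\rceil\le n/2$. By induction, its total space is at most $nR(n)$.

**Worst-case delay.** Lemma 3 now lists the orbits of any group on $[q]^n$, with amortized delay $(n\log q)^{O(1)}$ and within the announced space. There are at most $q^n$ outputs. Theorem 2 gives a polynomial worst-case delay and multiplies the space by $O(n\log q)$. ∎

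## 7 Conclusion

The orbits of every permutation group on strings can be listed with polynomial delay and quasipolynomial space, although no polynomial time test for membership in an orbit is known.

Superpolynomial space is used in three places: in Babai's algorithm, in the tables that pay the debt, and in Lemma 6. A canonical form computable in polynomial time would remove all three, by Lemma 2. It would be interesting to do without this assumption.

**Open problem 1.** Can the orbits of every permutation group be listed with polynomial delay and polynomial space?

Our batches also mix sets of different sizes, and the ladder goes through all smaller sizes first. Neither gives polynomial delay when only the subsets of one prescribed size are wanted, and we leave that case open.

## References

1. L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.
2. L. Babai. Canonical form for graphs in quasipolynomial time: preliminary report. *STOC*, 2019.
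3. L. Babai and E. M. Luks. Canonical labeling of graphs. *STOC*, 1983.
4. A. Björklund, T. Husfeldt, P. Kaski and M. Koivisto. Trimmed Moebius inversion and graphs of bounded degree. *Theory of Computing Systems* 47, 2010.
5. P. J. Cameron. Finite permutation groups and finite simple groups. *Bulletin of the London Mathematical Society* 13, 1981.
6. F. Capelli and Y. Strozecki. From amortized to worst case delay in enumeration algorithms. arXiv:2108.10208.
7. L. A. Goldberg. Efficient algorithms for listing unlabeled graphs. *Journal of Algorithms* 13, 1992.
8. L. A. Goldberg. Computation in permutation groups: counting and randomly sampling orbits. *Surveys in Combinatorics*, Cambridge University Press, 2001.
9. M. Hajiaghayi and M. JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399.
10. M. Hajiaghayi and M. JafariRaviz. Deterministic graph isomorphism in $n^{o(\log n)}$ time. arXiv:2612.39483.
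11. D. S. Johnson, M. Yannakakis and C. H. Papadimitriou. On generating all maximal independent sets. *Information Processing Letters* 27, 1988.
12. A. Kerber. *Applied Finite Group Actions*. Springer, 1999.
13. A. Maróti. On the orders of primitive groups. *Journal of Algebra* 258, 2002.
14. B. D. McKay. Isomorph-free exhaustive generation. *Journal of Algorithms* 26, 1998.
15. J. Ramon and S. Nijssen. Polynomial-delay enumeration of monotonic graph classes. *Journal of Machine Learning Research* 10, 2009.
16. R. C. Read. Every one a winner. *Annals of Discrete Mathematics* 2, 1978.
17. B. Schmalz. Verwendung von Untergruppenleitern zur Bestimmung von Doppelnebenklassen. *Bayreuther Mathematische Schriften* 31, 1990.
18. L. L. Scott. Representations in characteristic $p$. *Proceedings of Symposia in Pure Mathematics* 37, 1980.
19. Á. Seress. *Permutation Group Algorithms*. Cambridge University Press, 2003.
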